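\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbR}{\mathbb R}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\og}{\overline g}
\newcommand{\oh}{\overline h}
\newcommand{\of}{\overline f}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\hOmega}{\widehat\Omega}
\newcommand{\hE}{\widehat E}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tW}{\widetilde W}
\newcommand{\ty}{\widetilde y}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}
\def\d{{\partial}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
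\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The double ramification hierarchy is bihamiltonian]{A short proof that the double ramification hierarchy is bihamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the double ramification hierarchy of every homogeneous cohomological field theory is bihamiltonian, with the second Poisson operator and the recursion conjectured by Buryak, Rossi, and Shadrin. The proof is short and direct. It uses neither semisimplicity nor the Dubrovin--Zhang hierarchy.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

There are two well-known ways to turn a cohomological field theory (CohFT)~\cite{KM94} into an integrable hierarchy of Hamiltonian PDEs. The Dubrovin--Zhang (DZ) hierarchy~\cite{DZ01} is built from the descendant potential and was designed for semisimple theories. Buryak's double ramification (DR) hierarchy~\cite{Bur15} is built from integrals over the double ramification cycle. It exists for every CohFT, and its Poisson operator $K_1$ has constant coefficients.

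For a homogeneous CohFT, Buryak, Rossi, and Shadrin~\cite{BRS21} wrote down a second operator $K_2$. The main statement of their paper, formulated there as a conjecture, is that $K_1$ and $K_2$ are compatible Poisson operators and that the DR Hamiltonians satisfy an explicit bihamiltonian recursion. They established the genus $0$ case, the first step of the recursion, the vanishing of the Schouten--Nijenhuis bracket of $K_1$ with $K_2$, and several examples.

Brauer and Buryak~\cite{BB21} then proved the conjecture up to genus $1$. Buryak and Rossi~\cite{BR24} proved it for semisimple CohFTs, and hence for CohFTs whose shifts converge and are generically semisimple. Their argument rests on two substantial theorems: the DR/DZ equivalence~\cite{BLS24} and the polynomiality of the second DZ bracket~\cite{LWZ21}. Carlet, Makris, and Shadrin~\cite{CMS26} derived further non-semisimple examples from this result, in the setting of partial CohFTs. To our knowledge, the general case has remained open.

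In this paper we prove the conjecture for all homogeneous CohFTs, by an argument that needs neither of these two theorems. Apart from the axioms of a CohFT, the geometric input consists of general properties of the DR cycle, stated in Sections~\ref{subsection:DR cycle} and~\ref{subsection:splitting}. No result of~\cite{BRS21} is assumed.

The idea is to use the DR cycle twice. Since $\DR_g(0,\ldots,0)=(-1)^g\lambda_g$, the splitting formulas of~\cite{BSSZ15} for $\DR_g(a,-a,0,\ldots,0)$ give, to first order in $a$, an identity for the $\lambda_g$-integrals of a homogeneous CohFT. We then insert the class $e^{s\Theta}$, where $\Theta$ is the theta divisor, and follow this identity as $s$ goes from $0$ to $\infty$. In the limit we get two identities for the two-point functions of the DR hierarchy. The recursion follows from them in one line, and the Jacobi identity follows from their derivatives.

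The language of the second step is borrowed from Givental~\cite{Giv04}, who encodes genus $0$ relations as the invariance of the tangent spaces of a Lagrangian submanifold under certain operators. The view of $e^{\Theta}$ as the action of an $R$-matrix is familiar from the work on Pixton's formula~\cite{JPPZ17,CJ18}. One of our two limiting identities is essentially known: it is a form of~\cite[Corollary~2.2]{BSSZ15}, and relations of this kind underlie~\cite{Bur15,BR16}.

\subsection*{Organization of the paper}
Section~\ref{section:main theorem} contains the definitions, the main theorem, and a compact formula for $K_2$. In Section~\ref{section:lambda} we prove the identity for $\lambda_g$-integrals, and in Section~\ref{section:transfer} we transfer it to the DR cycle. The theorem is deduced in Section~\ref{section:bihamiltonian}.

\subsection*{Notation and conventions}
Repeated upper and lower Greek indices are summed over. Cohomology has complex coefficients, and $\Deg$ multiplies $H^{2i}$ by $i$. The map $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ forgets the last point. Integrals over $\oM_{g,n}$ with $2g-2+n\le 0$ are set to zero.


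\section{Double ramification hierarchy and the main theorem}\label{section:main theorem}

\subsection{Cohomological field theories}

Let $V$ be a finite dimensional complex vector space with a nondegenerate symmetric form $\eta$ and a vector $e$. Fix a basis $\{e_\alpha\}$ and let $\{e^\alpha=\eta^{\alpha\beta}e_\beta\}$ be the dual basis.

\begin{definition}
A \emph{CohFT} is a system of $S_n$-equivariant linear maps $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n})$ with the following properties.
\begin{enumerate}
\item $c_{g,n+1}(\otimes v_i\otimes e)=\pi^*c_{g,n}(\otimes v_i)$ and $c_{0,3}(v_1\otimes v_2\otimes e)=\eta(v_1,v_2)$.
\item The pull-back of $c_{g,n}$ under a gluing map, separating or not, is obtained by inserting $e_\nu\otimes e^\nu$ at the two branches of the node.
\end{enumerate}
Suppose that $V$ is graded, with $\deg e_\alpha=q_\alpha$ and $\deg e=0$. Given $r=r^\alpha e_\alpha\in V$ and $\delta\in\mbC$, put
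$$
\mu e_\alpha\coloneqq\mu_\alpha e_\alpha,\qquad\mu_\alpha\coloneqq q_\alpha-\frac\delta2,\qquad c'_{g,n}(\otimes v_i)\coloneqq\pi_*c_{g,n+1}(\otimes v_i\otimes r).
$$
The CohFT is \emph{homogeneous} if
\begin{gather}\label{eq:homogeneity}
\Deg c_{g,n}(\otimes v_i)+c'_{g,n}(\otimes v_i)=\sum_{j=1}^nc_{g,n}(v_1\otimes\cdots\otimes\mu v_j\otimes\cdots\otimes v_n)+\frac\delta2(2g-2+n)\,c_{g,n}(\otimes v_i).
\end{gather}
\end{definition}

From now on we fix a homogeneous CohFT. Equation~\eqref{eq:homogeneity} for $c_{0,3}(v_1\otimes v_2\otimes e)$ says that $\mu$ is skew-symmetric with respect to $\eta$. Define a symmetric operator $U$ and constants $A^\beta_\alpha$ by
$$
\eta(Uv_1,v_2)\coloneqq c_{0,3}(v_1\otimes v_2\otimes r),\qquad Ue_\alpha=A^\beta_\alpha e_\beta.
$$

\subsection{The double ramification cycle}\label{subsection:DR cycle}

Let $\lambda_g$ be the top Chern class of the Hodge bundle. It is compatible with $\pi^*$, and it pulls back to $\lambda_{g_1}\otimes\lambda_{g_2}$ under a separating gluing map. For integers $a_i$ with $\sum a_i=0$ we have the DR cycle $\DR_g(a_1,\ldots,a_n)\in H^{2g}(\oM_{g,n})$. We use the following known facts.

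First, the DR cycle is $S_n$-equivariant and does not change when all the $a_i$ change sign. It satisfies
$$
\DR_g(a_1,\ldots,a_n,0)=\pi^*\DR_g(a_1,\ldots,a_n),\qquad\DR_g(0,\ldots,0)=(-1)^g\lambda_g,
$$
see~\cite{JPPZ17}. It is a polynomial in $a_1,\ldots,a_n$~\cite{JPPZ17,Pix23,Spe24}.

Second, let
\begin{gather}\label{eq:theta}
\Theta(a_1,\ldots,a_n)\coloneqq\frac12\sum_{i=1}^na_i^2\psi_i-\frac12\sum_\Delta a_\Delta^2[\Delta].
\end{gather}
Here $\Delta$ runs over the separating boundary divisors, and $a_\Delta$ is the sum of the $a_i$ on one side of the node. The pull-back of $\Theta$ under a separating gluing map is the sum of the classes $\Theta$ of the two components, the multiplicities at the node being determined by the zero sum condition. Moreover,
\begin{gather}\label{eq:Hain}
\lambda_g\DR_g=\frac{\lambda_g\Theta^g}{g!},\qquad\lambda_g\Theta^{g+1}=0.
\end{gather}
See~\cite{Hai13,MW13,CGJZ18} and the summary in~\cite[Section~2]{BR21}.

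\subsection{Correlators and the hierarchy}

Let $\cV\coloneqq C^\infty(\mbR,V)$, with coordinate $x$ on $\mbR$, and let $\cV_c\subset\cV$ consist of the compactly supported functions. We write $(v,w)\coloneqq\int\eta(v(x),w(x))dx$, and $\dagger$ denotes the adjoint for this pairing.

Let $\Phi_g(a_1,\ldots,a_n)$ be one of the two families of classes
$$
\eps^{2g}\DR_g(a_1,\ldots,a_n)\qquad\text{or}\qquad\hbar^ge^{s\Theta(a_1,\ldots,a_n)}.
$$
For $f_i=z^{d_i}\phi_i(x)e_{\alpha_i}\in\cV[z]$, at least one of them compactly supported, define
$$
\langle f_1,\ldots,f_n\rangle_g\coloneqq\int_\mbR\left(\int_{\oM_{g,n}}\lambda_g\,\Phi_g(\d_1,\ldots,\d_n)\,c_{g,n}(\otimes e_{\alpha_i})\prod_i\psi_i^{d_i}\right)\phi_1\cdots\phi_n\,dx,
$$
where $\d_i$ differentiates the factor $\phi_i$, and extend by multilinearity. This is well defined, because $\sum\d_i$ produces a total derivative. For $t\in\cV_c[z]$ put
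$$
\LL f_1,\ldots,f_m\RR\coloneqq\sum_{g,n\ge0}\frac1{n!}\langle f_1,\ldots,f_m,\underbrace{t,\ldots,t}_{n}\rangle_g.
$$
All such expressions are formal series in $t$ and in $\eps$ (or $\hbar$). We denote by $\d_v$ the derivative with respect to $t$ in the direction $v$; it inserts $v$ into a double bracket. Define differential operators $\Omega_k\colon\cV[z]\to\cV$, $k\ge0$, by
$$
(\Omega_kf,w)=\LL f,z^kw\RR\quad\text{for all $w\in\cV_c$},\qquad\Omega\coloneqq\Omega_0.
$$

The \emph{DR correlators} are those with $\Phi_g=\eps^{2g}\DR_g$, and we use them in the rest of this section. For $u=u^\alpha e_\alpha\in\cV_c$ and $d\ge0$ set
$$
\og\coloneqq\sum_{g\ge0,\,n\ge1}\frac1{n!}\langle u^{\otimes n}\rangle_g,\qquad\og_{\alpha,d}\coloneqq\sum_{g\ge0,\,n\ge1}\frac1{n!}\langle z^de_\alpha,u^{\otimes n}\rangle_g,\qquad\og_{\alpha,-1}\coloneqq(e_\alpha,u).
$$
These are local functionals, that is, integrals of differential polynomials in the variables $u^\alpha_k=\d_x^ku^\alpha$. They are the functionals of~\cite{Bur15,BRS21}: the factor $(-\eps^2)^g$ used there becomes $\eps^{2g}$ when Fourier modes are replaced by derivatives, and the terms of $\og_{\alpha,d}$ with $n=1$ vanish by~\eqref{eq:Hain}.

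A matrix differential operator $(K^{\alpha\beta})$ defines the bracket
$$
\{\of,\oh\}_K\coloneqq\int\frac{\delta\of}{\delta u^\alpha}K^{\alpha\beta}\frac{\delta\oh}{\delta u^\beta}\,dx.
$$
The operator is \emph{Poisson} if this bracket is skew-symmetric and satisfies the Jacobi identity. The \emph{DR hierarchy} consists of the Hamiltonian flows of the $\og_{\alpha,d}$, $d\ge0$, for the operator $K_1\coloneqq\eta^{-1}\d_x$.

\subsection{The second operator}

For $k=0,1$ put
$$
(\hOmega^k)^{\alpha\beta}\coloneqq\eta^{\alpha\gamma}\eta^{\beta\nu}\sum_{i\ge k}\binom ik\frac{\d}{\d u^\nu_i}\left(\frac{\delta\og}{\delta u^\gamma}\right)\d_x^{i-k},\qquad\hOmega\coloneqq\hOmega^0,
$$
and let
$$
\hE\coloneqq\sum_{i\ge0}(1-q_\alpha)u^\alpha_i\frac{\d}{\d u^\alpha_i}+r^\alpha\frac{\d}{\d u^\alpha}+\frac{1-\delta}2\eps\frac{\d}{\d\eps}.
$$

\begin{definition}[\cite{BRS21}]
The second operator is
$$
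K_2\coloneqq\hE(\hOmega)\circ\d_x+\hOmega_x\circ\left(\frac12-\mu\right)+\d_x\circ\hOmega^1\circ\d_x,
$$
where $\hE(\hOmega)$ and $\hOmega_x$ are obtained by applying $\hE$ and $\d_x$ to the coefficients of $\hOmega$.
\end{definition}

Our main result is the conjecture of~\cite{BRS21}.

\begin{theorem}\label{theorem:main}
For every homogeneous CohFT the following statements hold.
\begin{enumerate}
\item The operator $K_2-\zeta K_1$ is Poisson for all $\zeta\in\mbC$. In other words, $K_2$ is Poisson and compatible with $K_1$.
\item For all $\alpha$ and $d\ge-1$ we have
\begin{gather}\label{eq:recursion}
\{\cdot,\og_{\alpha,d}\}_{K_2}=\left(d+\frac32+\mu_\alpha\right)\{\cdot,\og_{\alpha,d+1}\}_{K_1}+A^\beta_\alpha\{\cdot,\og_{\beta,d}\}_{K_1}.
\end{gather}
\end{enumerate}
\end{theorem}

It is convenient to lower an index. Put $K\coloneqq K_2\eta$ and $\grad\oh\coloneqq\frac{\delta\oh}{\delta u^\nu}e^\nu$, so that $\{\of,\oh\}_{K_2}=(\grad\of,K\grad\oh)$. At $t=u$ the definitions give
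\begin{gather}\label{eq:gradients}
\hOmega\eta=\Omega|_\cV,\qquad\grad\og_{\alpha,d}=\Omega(z^de_\alpha)\quad(d\ge0),\qquad\grad\og_{\alpha,-1}=e_\alpha.
\end{gather}
Introduce the operator
$$
M\coloneqq x\d_x+\frac12+\mu.
$$
It satisfies $M^\dagger=-M$ and $\d_xM=(M+1)\d_x$. The next lemma is a compact form of the alternative expression for $K_2$ found in~\cite{BRS21}.

\begin{lemma}\label{lemma:K}
At $t=u$ we have $K=\d_x\Omega M-M\Omega\d_x+U\d_x$. In particular, $K^\dagger=-K$.
\end{lemma}
\begin{proof}
We first show that $\hE(\Omega)=\Omega+\Omega\mu-\mu\Omega+U$ on $\cV$. Consider the genus $g$ term of $(\Omega w_1,w_2)$ in which $w_1,w_2$ insert $e_{\beta_1},e_{\beta_2}$ and $n$ copies of $u$ insert $e_{\alpha_1},\ldots,e_{\alpha_n}$. The first and the last summands of $\hE$ multiply it by
$$
\sum_j(1-q_{\alpha_j})+(1-\delta)g.
$$
Since $\lambda_g\DR_g(\ldots,0)$ is a pull-back, the summand $r^\alpha\frac{\d}{\d u^\alpha}$ replaces $c_{g,n+2}$ by $c'_{g,n+2}$ in all terms and creates the extra term $(Uw_1,w_2)$ from $\oM_{0,3}$. Only the part of the class with $\Deg=g+n-1$ contributes to the integral. By~\eqref{eq:homogeneity}, the replacement therefore multiplies our term by
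$$
q_{\beta_1}+q_{\beta_2}+\sum_jq_{\alpha_j}+\delta(g-1)-(g+n-1).
$$
The two factors add up to $1+\mu_{\beta_1}+\mu_{\beta_2}$, which proves the claim.

Next, $\Omega_x=\d_x\Omega-\Omega\d_x$, and $[\d_x^i,x]=i\d_x^{i-1}$ gives $\hOmega^1\eta=\Omega x-x\Omega$. Using $\mu\eta=-\eta\mu$ we obtain
\begin{align*}
K&=(\Omega+\Omega\mu-\mu\Omega+U)\d_x+(\d_x\Omega-\Omega\d_x)\left(\tfrac12+\mu\right)+\d_x\Omega x\d_x-(x\d_x+1)\Omega\d_x\\
&=\d_x\Omega M-M\Omega\d_x+U\d_x.
\end{align*}
Finally, $\Omega|_\cV$ and $U$ are symmetric, while $\d_x$ and $M$ are skew-symmetric.
\end{proof}


\section{Step I: an identity for $\lambda_g$-integrals}\label{section:lambda}

\subsection{The identity}

For $f_1,\ldots,f_n\in V[z]$ let
$$
[f_1,\ldots,f_n]_g\coloneqq\int_{\oM_{g,n}}\lambda_g\,c_{g,n}\big(f_1(\psi_1)\otimes\cdots\otimes f_n(\psi_n)\big),
$$
and define
$$
L\coloneqq z(z\d_z+1+\mu)+U.
$$

\begin{proposition}\label{proposition:lambda}
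For $n\ge2$ we have
\begin{gather}\label{eq:lambda}
[Lf_1,f_2,\ldots,f_n]_g-[f_1,Lf_2,\ldots,f_n]_g=\sum_{g_1+g_2=g}\ \sum_{\substack{I\sqcup J=\{1,\ldots,n\}\\1\in I,\ 2\in J}}[f_I,e_\nu]_{g_1}[f_J,\mu e^\nu]_{g_2}.
\end{gather}
\end{proposition}

\begin{example}
For the trivial CohFT we have $\mu=U=0$. The proposition then says that $\prod d_i!\int_{\oM_{g,n}}\lambda_g\prod\psi_i^{d_i}$ depends only on $g$, $n$, and $\sum d_i$. This is the multinomial shape of the $\lambda_g$-formula conjectured in~\cite{GP98} and proved in~\cite{FP03}. Another extension of that formula to nontrivial targets, related to the Virasoro conjecture, is studied in~\cite{Wan24}.
\end{example}

\subsection{The splitting formulas}\label{subsection:splitting}

By a \emph{graph} of type $(g,n)$ we mean a collection $\Gamma=(g_1,I;g_2,J;p)$ describing two vertices joined by $p\ge1$ numbered edges. Here $I\sqcup J=\{1,\ldots,n\}$, $g_1+g_2+p-1=g$, and the numbers
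$$
\chi_I\coloneqq2g_1-2+|I|+p,\qquad\chi_J\coloneqq2g_2-2+|J|+p
$$
are positive. Their sum is $\chi\coloneqq2g-2+n$. Let $\oM_\Gamma\coloneqq\oM_{g_1,|I|+p}\times\oM_{g_2,|J|+p}$, with the gluing map $\gl\colon\oM_\Gamma\to\oM_{g,n}$. For multiplicities $a_i$ with zero sum and $\sum_{i\in I}a_i\ge0$ define
$$
B_\Gamma(a_1,\ldots,a_n)\coloneqq\sum_{\substack{k_1,\ldots,k_p\ge1\\\sum k_\ell=\sum_{i\in I}a_i}}\frac{k_1\cdots k_p}{p!}\,\DR_{g_1}(a_I,-k_1,\ldots,-k_p)\otimes\DR_{g_2}(a_J,k_1,\ldots,k_p).
$$

Take the multiplicities $(a,-a,0,\ldots,0)$ with $a>0$, and write $D$ and $B_\Gamma$ for the corresponding DR cycle and the corresponding classes on $\oM_\Gamma$. Theorems~4 and~5 of~\cite{BSSZ15} state in this case that
\begin{gather}
\sum_\Gamma\chi_J\,\gl_*B_\Gamma=\chi\,a\psi_1D,\qquad\sum_\Gamma\chi_I\,\gl_*B_\Gamma=\chi\,a\psi_2D,\label{eq:split chi}\\
\sum_{\Gamma\colon j\in J}\gl_*B_\Gamma=a\psi_1D\qquad(3\le j\le n),\label{eq:split j}
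\end{gather}
where the sums run over the graphs with $1\in I$ and $2\in J$. Adding the two formulas in~\eqref{eq:split chi} gives
\begin{gather}\label{eq:split 1}
\sum_\Gamma\gl_*B_\Gamma=a(\psi_1+\psi_2)D.
\end{gather}

\subsection{Proof of Proposition~\ref{proposition:lambda}}

We may assume that $\chi>0$ and $f_i=z^{d_i}e_{\alpha_i}$. Put
$$
m_i\coloneqq d_i+\mu_{\alpha_i},\qquad\Psi\coloneqq\prod_{i=1}^n\psi_i^{d_i},\qquad c\coloneqq c_{g,n}(\otimes e_{\alpha_i}),\qquad c'\coloneqq c'_{g,n}(\otimes e_{\alpha_i}).
$$
Let $c^{(i)}$ be the class $c$ with $e_{\alpha_i}$ replaced by $Ue_{\alpha_i}$. On $\oM_\Gamma$ we have $\gl^*c=c_I\otimes c_J$, where $e_{\nu_1},\ldots,e_{\nu_p}$ are inserted at the nodes in $c_I$ and $e^{\nu_1},\ldots,e^{\nu_p}$ in $c_J$. Let $c_J^\mu$ be the sum of the $p$ classes obtained from $c_J$ by applying $\mu$ to one of the vectors $e^{\nu_\ell}$. We compute in two ways the number
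$$
S(a)\coloneqq\sum_{\Gamma\colon1\in I,\,2\in J}\int_{\oM_\Gamma}B_\Gamma\,\Psi\cdot c_I\otimes c_J^\mu.
$$

\begin{lemma}\label{lemma:first way}
We have
$$
S(a)=a\int_{\oM_{g,n}}D\,\Psi\left((1+m_1)\psi_1c+c^{(1)}-(1+m_2)\psi_2c-c^{(2)}\right).
$$
\end{lemma}
\begin{proof}
By~\eqref{eq:homogeneity},
$$
c_J^\mu=\Big(\Deg-\sum_{j\in J}\mu_{\alpha_j}-\frac\delta2\chi_J\Big)c_J+c'_J.
$$
For dimension reasons, $\Deg$ can be replaced by $\chi_J-1-\sum_{j\in J}d_j$ under the integral. Therefore $S(a)=S_1+S_2$, where
$$
S_1=\sum_\Gamma\Big(\big(1-\tfrac\delta2\big)\chi_J-1-\sum_{j\in J}m_j\Big)\int_{\oM_\Gamma}B_\Gamma\Psi\,\gl^*c,\qquad S_2=\sum_\Gamma\int_{\oM_\Gamma}B_\Gamma\Psi\cdot c_I\otimes c'_J.
$$
Since $2\in J$ for all our graphs, formulas~\eqref{eq:split chi}--\eqref{eq:split 1} give
$$
S_1=a\int D\Psi c\,\bigg(\Big(\big(1-\tfrac\delta2\big)\chi-1-\sum_{j\ge2}m_j\Big)\psi_1-(1+m_2)\psi_2\bigg).
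$$

To find $S_2$, take~\eqref{eq:split j} on $\oM_{g,n+1}$ with $j=n+1$, multiply it by $c_{g,n+1}(\otimes e_{\alpha_i}\otimes r)$, and apply $\pi_*$. On the left, the graphs that remain stable without the last point give $\sum_\Gamma\gl_*(B_\Gamma\cdot c_I\otimes c'_J)$. The only other graph has $g_2=0$, $J=\{2,n+1\}$, $p=1$, and gives $aDc^{(2)}$. On the right, $\psi_1$ is the sum of $\pi^*\psi_1$ and the divisor where the points $1$ and $n+1$ collide, so we get $aD(\psi_1c'+c^{(1)})$. Thus
$$
S_2=a\int D\Psi\left(\psi_1c'+c^{(1)}-c^{(2)}\right).
$$
Finally, we apply~\eqref{eq:homogeneity} to $c$, where now $\Deg$ can be replaced by $\chi-2-\sum d_i$:
$$
\int D\Psi\psi_1c'=\Big(\sum_{i=1}^nm_i+2-\big(1-\tfrac\delta2\big)\chi\Big)\int D\Psi\psi_1c.
$$
Adding $S_1$ and $S_2$ proves the lemma.
\end{proof}

\begin{lemma}\label{lemma:second way}
The total contribution to $S(a)$ of the graphs with $p\ge2$ is a polynomial in $a$ divisible by $a^2$.
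\end{lemma}
\begin{proof}
Such graphs exist only for $g\ge1$. The class $B_\Gamma$ is symmetric in the edges, so we may replace $c^\mu_J$ by $p$ times its first summand. Cut the first edge. Its halves become marked points $n+1\in I$ and $n+2\in J$ of a graph $\Gamma'$ of type $(g-1,n+2)$ with $p-1$ edges. With $b\coloneqq a-k_1$, the contribution in question equals
\begin{gather}\label{eq:sum over b}
\sum_{b=0}^{a-1}(a-b)\,G(a,b),\qquad G(a,b)\coloneqq\sum_{\Gamma'}\int_{\oM_{g-1,n+2}}\gamma\cdot\gl_*B_{\Gamma'}(a,-a,0,\ldots,0,b-a,a-b).
\end{gather}
Here $\Gamma'$ runs over all graphs with $1,n+1\in I$ and $2,n+2\in J$, and
$$
\gamma\coloneqq\Psi\,c_{g-1,n+2}(\otimes e_{\alpha_i}\otimes e_\nu\otimes\mu e^\nu).
$$
The function $G(a,b)$ is defined for all integers $a$ and $b\ge0$, and it is a polynomial. Indeed, the DR cycle is a polynomial, the product of the edge multiplicities allows us to include the terms where some of them vanish, and the sum of a polynomial over the tuples of nonnegative integers with sum $b$ is a polynomial in $b\ge0$.

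We claim that $G(0,b)=0$. Let $b>0$. For $a=0$ the multiplicities are $(0,\ldots,0,b,-b)$. Consider the classes $\gl_*B_{\Gamma'}(0,\ldots,0,b,-b)$ for all graphs with $n+1\in I$ and $n+2\in J$. Let $Z_{12}$ be their sum over the graphs with $1\in I$, $2\in J$, and $Z_{21}$ their sum over the graphs with $2\in I$, $1\in J$. Thus $G(0,b)=\int\gamma Z_{12}$.

Apply~\eqref{eq:split j} with the points $n+1,n+2$ in the role of $1,2$. It shows that the sum over the graphs with $2\in J$ equals the sum over the graphs with $1\in J$. Cancelling the common terms, we get $Z_{12}=Z_{21}$. On the other hand, the involution of $\oM_{g-1,n+2}$ exchanging the last two points takes $Z_{12}$ to $Z_{21}$: interchange the two vertices and change the signs of all multiplicities. The same involution takes $\gamma$ to $-\gamma$, because $\mu$ is skew-symmetric. Hence
$$
G(0,b)=\int\gamma Z_{12}=-\int\gamma Z_{21}=-G(0,b),
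$$
which proves the claim.

So $G(a,b)$ is divisible by $a$. Summing a polynomial in $a,b$ over $0\le b\le a-1$ gives a polynomial that vanishes at $a=0$. This supplies a second factor $a$ in~\eqref{eq:sum over b}.
\end{proof}

We now compare the coefficients of $a$ in the two expressions for the polynomial $S(a)$. Since $D|_{a=0}=(-1)^g\lambda_g$, Lemma~\ref{lemma:first way} gives $(-1)^g$ times the left-hand side of~\eqref{eq:lambda}. By Lemma~\ref{lemma:second way}, only the graphs with $p=1$ contribute to this coefficient. For them $B_\Gamma=(-1)^ga\,\lambda_{g_1}\otimes\lambda_{g_2}+O(a^2)$, so they give $(-1)^g$ times the right-hand side of~\eqref{eq:lambda}. This proves Proposition~\ref{proposition:lambda}.\qed

\begin{remark}
The argument above uses the gluing axiom at nonseparating nodes. We therefore make no claim about partial CohFTs.
\end{remark}


\section{Step II: from $\lambda_g$ to the double ramification cycle}\label{section:transfer}

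In Sections~\ref{subsection:T} and~\ref{subsection:s} we use the correlators with $\Phi_g=\hbar^ge^{s\Theta}$.

\subsection{Two-point identities as invariance of a subspace}\label{subsection:T}

Let $\cH$ be the space of formal series $\sum_{g,n\ge0}\hbar^gF_{g,n}(t,\ldots,t)$, where $F_{g,n}$ is a symmetric $n$-linear map from $\cV_c[z]$ to $\cV_c[z,z^{-1},s]$. Write $\cH=\cH_+\oplus\cH_-$, according to nonnegative and negative powers of $z$. For $f\in\cH_+$ put
$$
\widehat f\coloneqq f+\sum_{k\ge0}(-z)^{-k-1}\Omega_kf,\qquad T\coloneqq\{\widehat f\mid f\in\cH_+\}.
$$
For dimension reasons the sum over $k$ is finite in each coefficient. We have $\cH=T\oplus\cH_-$ as $\mbC[s]$-modules.

Consider an operator of the form
$$
P=\kappa z(z\d_z+1)+zB+C,
$$
where $\kappa\in\mbC[s]$, and $B,C$ are differential operators on $\cV$ with coefficients polynomial in $x$ and $s$. Associate with it the operators
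$$
\tP f\coloneqq Pf-B\Omega f,\qquad P^*\coloneqq\kappa z(z\d_z+1)-zB^\dagger+C^\dagger.
$$

\begin{lemma}\label{lemma:criterion}
For $f\in\cH_+$ we have $\widehat{\tP f}-P\widehat f=\sum_{k\ge0}(-z)^{-k-1}R_k$, where
$$
(R_k,w)=\LL\tP f,z^kw\RR-\LL f,P^*(z^kw)\RR.
$$
In particular, $P$ preserves $T$ if and only if
\begin{gather}\label{eq:criterion}
\LL\tP f,h\RR=\LL f,P^*h\RR\qquad\text{for all $f,h\in\cV_c[z]$}.
\end{gather}
\end{lemma}
\begin{proof}
Expanding in powers of $z$, we get
$$
P\widehat f=\tP f+\sum_{k\ge0}(-z)^{-k-1}\Big(\big(\kappa(k+1)-B\big)\Omega_{k+1}f+C\Omega_kf\Big).
$$
The pairing of the last bracket with $w$ is $\LL f,P^*(z^kw)\RR$.
\end{proof}

Besides $L$ and multiplication by $x$, we need the operators
$$
y\coloneqq z\d_x,\qquad W\coloneqq z(z\d_z+1)+zM+U,\qquad Q\coloneqq\frac12z\d_x^2.
$$
Each of $L,x,y,W$ satisfies $P^*=P$, while $Q^*=-Q$.

\subsection{Dependence on $s$}\label{subsection:s}

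Define a $\cV$-valued series $\omega$ by $(\omega,w)=\LL w\RR$ for $w\in\cV_c$, and let
$$
\xi\coloneqq Qt-\frac12\d_x^2\omega,\qquad\nabla\coloneqq\d_s-\d_\xi+Q.
$$
The part of $\omega$ that is independent of $t$ is constant in $x$. Hence $\xi\in\cH_+$, and $\nabla$ acts on $\cH$.

\begin{lemma}\label{lemma:nabla}
The operator $\nabla$ preserves $T$.
\end{lemma}
\begin{proof}
Let $f,h\in\cV_c[z]$. The derivative $\d_s$ inserts the class~\eqref{eq:theta} into the correlators. Since $c_{g,n}$, $\lambda_g$, and $e^{s\Theta}$ all factorize on separating divisors, we obtain
$$
\d_s\LL f,h\RR=\LL Qf,h\RR+\LL f,Qh\RR+\LL f,h,Qt\RR-\frac12\LL\d_x^2\Omega f,h\RR-\frac12\LL f,h,\d_x^2\omega\RR.
$$
The first three terms come from the psi classes. The fourth comes from the divisors that separate $f$ from $h$, and the fifth from the other divisors. Equivalently,
$$
(\d_s-\d_\xi)\LL f,h\RR=\LL\tQ f,h\RR-\LL f,Q^*h\RR.
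$$
By Lemma~\ref{lemma:criterion} this means that $(\d_s-\d_\xi)\widehat f=\widehat{\tQ f}-Q\widehat f$, so $\nabla\widehat f\in T$. For a general $f\in\cH_+$ the Leibniz rule adds the lift to $T$ of $(\d_s-\d_\xi)f$.
\end{proof}

\begin{lemma}\label{lemma:propagation}
The operators $x_s\coloneqq x-sy$ and $L_s\coloneqq L+\frac s2y^2$ preserve $T$.
\end{lemma}
\begin{proof}
At $s=0$ we have $\langle f_1,\ldots,f_n\rangle_g=\hbar^g\int[f_1(x),\ldots,f_n(x)]_g\,dx$. So at $s=0$ condition~\eqref{eq:criterion} is obvious for $P=x$. For $P=L$ it reads
$$
\LL Lf,h\RR-\LL f,Lh\RR=\LL\mu\Omega f,h\RR,
$$
which is the generating series of the identities~\eqref{eq:lambda}. Let $P_s$ be either $x_s$ or $L_s$. We have shown that $P_sT\subset T+s\cH$.

The relations $[Q,x]=y$, $[Q,y]=0$, and $[Q,L]=-\frac12y^2$ imply that $P_s$ commutes with $\nabla$. Suppose that $P_sT\subset T+s^m\cH$ for some $m\ge1$. For $F\in T$ write $P_sF=F_1+s^mF_2$ with $F_1\in T$. Then
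$$
P_s\nabla F=\nabla F_1+ms^{m-1}F_2+s^m\nabla F_2.
$$
By Lemma~\ref{lemma:nabla} and our assumption, $s^{m-1}F_2\in T+s^m\cH$. Hence $P_sF\in T+s^{m+1}\cH$. By induction, $P_sT$ lies in $\bigcap_m(T+s^m\cH)=T$.
\end{proof}

\subsection{The limit $s\to\infty$}

\begin{proposition}\label{proposition:two identities}
For $P\in\{y,W\}$ and $f,h\in\cV_c[z]$ the DR correlators satisfy
\begin{gather}\label{eq:two identities}
\LL\tP f,h\RR=\LL f,Ph\RR.
\end{gather}
\end{proposition}
\begin{proof}
The operators preserving $T$ form an algebra. By Lemma~\ref{lemma:propagation}, it contains
$$
-x_s=sy-x\qquad\text{and}\qquad sL_s-\frac12x_s^2=s\Big(L+\frac12(xy+yx)\Big)-\frac12x^2=sW-\frac12x^2.
$$
Apply Lemma~\ref{lemma:criterion} to these two operators. For the correlators with $\Phi_g=\hbar^ge^{s\Theta}$ we get
$$
\LL\tP f,h\RR-\LL f,Ph\RR=\frac1s\big(\LL\phi f,h\RR-\LL f,\phi h\RR\big),
$$
where $(P,\phi)=(y,x)$ or $(P,\phi)=(W,x^2/2)$. Now substitute $\hbar=\eps^2/s$. By~\eqref{eq:Hain},
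$$
\lambda_g\hbar^ge^{s\Theta}=\eps^{2g}\lambda_g\sum_{k=0}^gs^{k-g}\frac{\Theta^k}{k!}=\eps^{2g}\lambda_g\DR_g+O(s^{-1}).
$$
Thus each correlator becomes a polynomial in $s^{-1}$ whose constant term is the DR correlator. Setting $s^{-1}=0$ gives~\eqref{eq:two identities}.
\end{proof}

All the expressions in~\eqref{eq:two identities} are local in $x$. So the identity holds for every $h\in\cV[z]$, as one sees by cutting $h$ off outside a neighbourhood of the support of $f$.


\section{Step III: the bihamiltonian structure}\label{section:bihamiltonian}

In this section we use the DR correlators and prove Theorem~\ref{theorem:main}. For $w\in\cV_c$ we have
$$
\tW(\d_xw)=z(M+1)\d_xw+U\d_xw-M\Omega\d_xw,\qquad\ty(Mw)=z\d_xMw-\d_x\Omega Mw.
$$
Since $\d_xM=(M+1)\d_x$, Lemma~\ref{lemma:K} says that at $t=u$
\begin{gather}\label{eq:K via W and y}
Kw=\tW(\d_xw)-\ty(Mw).
\end{gather}

\subsection{The recursion}

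Let $t=u$ and $h=z^de_\alpha$ with $d\ge0$, so that $yh=0$. For $w\in\cV_c$, the skew-symmetry of $K$ and equations~\eqref{eq:K via W and y} and~\eqref{eq:two identities} give
$$
(K\Omega h,w)=-\LL Kw,h\RR=-\LL\d_xw,Wh\RR+\LL Mw,yh\RR=(\d_x\Omega Wh,w).
$$
Thus $K\Omega h=\d_x\Omega Wh$. Since
$$
Wh=\left(d+\frac32+\mu_\alpha\right)z^{d+1}e_\alpha+A^\beta_\alpha z^de_\beta,
$$
this is~\eqref{eq:recursion}, by~\eqref{eq:gradients}. For $d=-1$ equation~\eqref{eq:recursion} reads $Ke_\alpha=(\frac12+\mu_\alpha)\d_x\Omega e_\alpha$, which is immediate from Lemma~\ref{lemma:K}. This proves Part~2 of the theorem.

\subsection{The Jacobi identity}

\begin{lemma}\label{lemma:symmetric}
For $P\in\{y,W\}$ the trilinear form $\LL\tP f,h,v\RR$ on $\cV_c[z]$ is symmetric in $f,h,v$.
\end{lemma}
\begin{proof}
Equation~\eqref{eq:two identities} reads $\LL Pf,h\RR-\LL f,Ph\RR=(B\Omega f,\Omega h)$, where $B$ is $\d_x$ or $M$. Apply $\d_v$ and use $B^\dagger=-B$:
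$$
\LL Pf,h,v\RR-\LL f,Ph,v\RR=\LL B\Omega f,h,v\RR-\LL f,B\Omega h,v\RR.
$$
This says that $\LL\tP f,h,v\RR$ is symmetric in $f,h$. It is obviously symmetric in $h,v$.
\end{proof}

Let $t=u$ and $K^\zeta\coloneqq K-\zeta\d_x=(K_2-\zeta K_1)\eta$. This operator is skew-symmetric by Lemma~\ref{lemma:K}. By the standard criterion (see~\cite[Section~7.1]{Olv93}), the Jacobi identity for it is equivalent to
\begin{gather}\label{eq:Jacobi}
\sum_{\text{cyclic}}\big(w_1,(\d_{K^\zeta w_3}K^\zeta)\,w_2\big)=0.
\end{gather}
The integrand is a trilinear differential expression in $w_1,w_2,w_3$, so it suffices to check~\eqref{eq:Jacobi} for $w_i\in\cV_c$. For $v\in\cV_c$ Lemma~\ref{lemma:K} gives
$$
\big(w_1,(\d_vK^\zeta)w_2\big)=\LL Mw_1,\d_xw_2,v\RR-\LL\d_xw_1,Mw_2,v\RR.
$$
Substitute $v=K^\zeta w_3=\tW(\d_xw_3)-\ty(Mw_3)-\zeta\d_xw_3$. By Lemma~\ref{lemma:symmetric}, the left-hand side of~\eqref{eq:Jacobi} becomes a linear combination of three sums of the form
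$$
\sum_{\text{cyclic}}\big(\Lambda(Mw_1,\d_xw_2,Bw_3)-\Lambda(\d_xw_1,Mw_2,Bw_3)\big),
$$
where $\Lambda$ is a symmetric trilinear form and $B\in\{\d_x,M\}$.

Each of these sums vanishes. If $B=\d_x$, then both its positive and its negative part are the sum of the three terms in which one $w_i$ carries $M$ and the other two carry $\d_x$. If $B=M$, the same holds with $M$ and $\d_x$ interchanged. This proves Part~1 and completes the proof of Theorem~\ref{theorem:main}.\qed

\begin{remark}
The coefficient of $\zeta$ in~\eqref{eq:Jacobi} involves only the form $\Lambda=\LL\cdot,\cdot,\cdot\RR$. So the vanishing of the Schouten--Nijenhuis bracket of $K_1$ and $K_2$, first proved in~\cite{BRS21}, follows from Lemma~\ref{lemma:K} and the last paragraph alone.
\end{remark}


\end{document}
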